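\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{Theo}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\allowdisplaybreaks
\def\H{\mathbf{H}}
\def\G{\mathbf{G}}
\def\X{\mathbf{X}}
\def\Y{\mathbf{Y}}
\def\Z{\mathbf{Z}}
\def\A{\mathbf{A}}
\def\B{\mathbf{B}}
\def\R{\mathbf{R}}
\def\Gam{\boldsymbol{\Gamma}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cA{\mathcal{A}}
\def\cJ{\mathcal{J}}
\def\cT{\mathcal{T}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\kk{\Bbbk}
\def\ent{\mathsf{H}}

\title{Secure Degrees of Freedom Region of the MIMO Multiple Access Wiretap Channel with Any Numbers of Users and Antennas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the multiple-input multiple-output (MIMO) multiple access wiretap channel with $L$ transmitters having $M_1,\dots,M_L$ antennas, a receiver with $N$ antennas, and an eavesdropper with $K$ antennas. All channel gains are known. We determine the entire secure degrees of freedom (s.d.o.f.) region for all values of these parameters, for almost all fixed gains and for fast fading. The region is a rational polytope that is computed from the antenna numbers by a finite recursion. The result includes the MIMO wiretap channel with any number of helpers. If $M=\sum_iM_i$ and both $N$ and $K$ lie between $2\max_iM_i$ and $M-2\max_iM_i$, the sum s.d.o.f.\ is $\frac{NM(M-K)}{M(M-K)+NK}$. For single-antenna users this formula holds for all $N,K\le L$. One scheme covers all antenna numbers: it combines Reed--Solomon precoding with real interference alignment. The converse shows that the entropies of an arbitrary code can do no better than the dimensions of a mixture of subspace configurations.
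\end{abstract}

\section{Introduction}
In the Gaussian multiple access wiretap channel, independent transmitters send confidential messages to one receiver while an eavesdropper listens. The transmitters protect each other by jamming. The jamming has to cover everything that the eavesdropper sees, and it should occupy little space at the receiver. The s.d.o.f.\ region describes the best compromise at high power.

With known channel gains, exact answers are available in two directions. Xie and Ulukus \cite{XU14,XU16} solved the case of any number of users when every terminal has one antenna. Mukherjee and Ulukus \cite{MU} found the sum s.d.o.f.\ of two users when the three legitimate terminals have $N$ antennas each and the eavesdropper has $K$, and Nafea and Yener \cite{NY} solved the MIMO wiretap channel with one helper. We know of no exact result for three or more transmitters against a known eavesdropper that has more antennas than each of them. In this paper we settle the general problem: any number of users, arbitrary and unequal antenna numbers, and the whole region.

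The answer is stated in terms of \emph{alignments}. An alignment specifies a jamming subspace and a larger signal subspace at each transmitter. It also specifies a subspace that contains all the jamming at the receiver, and a subspace that contains all the signals at the eavesdropper. The s.d.o.f.\ region is obtained by averaging the dimensions of alignments and imposing three natural constraints on the average.

The average is not achieved by time sharing, since the alignments being averaged are in general neither secure nor decodable. We instead arrange them in a chain, and let each layer of the chain carry a Reed--Solomon code of its own rate. The channel gains are used to imitate multiplication by polynomials. A rank lemma then shows that counting dimensions is enough to guarantee both secrecy and decodability. Real interference alignment transfers the construction to the Gaussian channel, in the same way for fixed and fading gains.

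For the converse, we attach to a code the entropies of its inputs, of its inputs given the messages, of the jamming at the receiver, and of the eavesdropper's signal. An induction over alignments shows that this vector is dominated by an average of alignment dimensions. The argument applies to all codes, linear or not.

\emph{Related Work:} Cooperative jamming for this channel is due to Tekin and Yener \cite{TY}. The MIMO wiretap channel \cite{KW} gives the cooperative bound $\min(N,(M-K)^+)$. Models in which the eavesdropper's channel is unknown have different answers; see \cite{HKY,MU2,AKE}. Our three constraints generalize the secrecy penalty and role of a helper arguments of \cite{XU14}. The monomial signaling in Section~\ref{sec:real} comes from \cite{CJ,MGMK}. Placing noise in low-degree polynomials and messages at distinct poles is the idea of cross subspace alignment, introduced for private information retrieval in \cite{JSJ}. Alignments are subrepresentations of a quiver representation, and we use Schofield's theorem on these \cite{Sch} and the Harder--Narasimhan filtration \cite{Rei}. The induction in our converse adapts the method of critical subspaces and extreme points for Brascamp--Lieb inequalities \cite{BCCT,CDKSY}. An entropic inequality of this type for independent inputs is given in \cite{AJN} and is related to quivers in \cite{CD}. Recently, Sun \cite{Sun} combined generic subspace geometry, monomial alignment and entropy inequalities to solve a distributed computation problem. We borrow the term ``balanced'' from that work.

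\section{System Model}
At time $s$, the receiver and the eavesdropper observe
\begin{align}
\Y(s)&=\sum_{i=1}^L\H_i(s)\X_i(s)+\mathbf N_1(s),\\
\Z(s)&=\sum_{i=1}^L\G_i(s)\X_i(s)+\mathbf N_2(s).
\end{align}
Here $\X_i(s)\in\mathbb R^{M_i}$, the real matrices $\H_i$ and $\G_i$ have sizes $N\times M_i$ and $K\times M_i$, and the noises are independent standard Gaussian vectors. Let $M=\sum_iM_i$, $\H=[\H_1\cdots\H_L]$ and $\G=[\G_1\cdots\G_L]$, and let $\X$ be the stacked input. The gains are either \emph{fixed}, or \emph{fading}, that is, i.i.d.\ over time with a joint density of bounded support. All terminals know the current gains. We write $\Omega$ for the sequence of gains in a block of length $n$.

The messages $W_1,\dots,W_L$ are independent and uniform, with rates $R_i$. Transmitter $i$ encodes $W_i$ using private randomness, subject to $\frac1n\sum_sE\|\X_i(s)\|^2\le P$. A rate tuple is achievable if the receiver decodes $W=(W_1,\dots,W_L)$ with vanishing error probability and
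\begin{align}
\tfrac1nI(W;\Z^n|\Omega)\to0 .
\end{align}
The s.d.o.f.\ region is the closure of the set of tuples $d_i=\lim_{P\to\infty}R_i/(\frac12\log P)$ with achievable rates. The largest value of $\sum_id_i$ is denoted by $d_s$. A helper is a transmitter with $R_i=0$.

\section{Main Result}
An \emph{alignment} is a collection of subspaces
\begin{align}
J_i\subseteq T_i\subseteq\mathbb R^{M_i},\qquad E\subseteq\mathbb R^N,\qquad F\subseteq\mathbb R^K
\end{align}
such that $\H_iJ_i\subseteq E$ and $\G_iT_i\subseteq F$ for all $i$. Its \emph{profile} is the vector $(j_1,\dots,j_L,t_1,\dots,t_L,e,z)$ of the dimensions of $J_i,T_i,E,F$. Let $\cP$ be the convex hull of all profiles. Lemma~\ref{lem:generic} below shows that $\cP$ is the same polytope for almost all gains, and gives a recursion for it.

\begin{Theo}\label{theo}
Let $L,M_1,\dots,M_L,N,K$ be arbitrary positive integers. For almost all fixed gains, and for fading gains, the s.d.o.f.\ region is the set of $(d_1,\dots,d_L)\ge0$ for which some point of $\cP$ satisfies
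\begin{align}
d_i&\le t_i-j_i,\quad i=1,\dots,L,\label{eq:c1}\\
\textstyle\sum_id_i+e&\le N,\label{eq:c2}\\
z&\le\textstyle\sum_ij_i.\label{eq:c3}
\end{align}
\end{Theo}

Constraint \eqref{eq:c1} says that a message uses the part of the signal that is not jamming. By \eqref{eq:c2}, the messages and the aligned jamming fit at the receiver. By \eqref{eq:c3}, there is enough jamming to fill the eavesdropper's signal space. The converse, in Section~\ref{sec:converse}, holds even if the transmitters know all future gains. The scheme, in Sections~\ref{sec:linear} and~\ref{sec:real}, achieves strong secrecy, $I(W;\Z^n|\Omega)\to0$.

In general the theorem gives a finite linear program. In many cases it has a closed form. Call an integer $r\le M$ \emph{balanced} if almost every $r\times M$ matrix $[\A_1\cdots\A_L]$ satisfies
\begin{align}
\dim\sum_i\A_iU_i\ge\frac rM\sum_i\dim U_i\quad\text{for all subspaces }U_i\subseteq\mathbb R^{M_i}.
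\end{align}

\begin{Cor}\label{cor:balanced}
If $N$ and $K$ are balanced, then
\begin{align}
d_s=\frac{NM(M-K)}{M(M-K)+NK}.\label{eq:formula}
\end{align}
An integer $r\le M$ is balanced if $r(M-r)\ge M\max_iM_i$, and in particular if $2\max_iM_i\le r\le M-2\max_iM_i$. It is also balanced if all $M_i$ are equal and divide $r$.
\end{Cor}

For $M_i=N=K=1$, this is the value $\frac{L(L-1)}{L(L-1)+1}$ of \cite{XU14}. For fixed balanced $N$ and $K$, the cost of secrecy, $N-d_s$, decays like $N^2K/M^2$ in the total number of transmit antennas.

\begin{Cor}\label{cor:simo}
Let all $M_i=1$, and let $N,K\le L$. Then \eqref{eq:formula} holds with $M=L$. The region consists of the $d\ge0$ for which there are $j_i\in[0,1-d_i]$ with
\begin{align}
\sum_{i}d_i+\sum_{i\in\cA}j_i\le N\quad(|\cA|=N),\qquad
\sum_{i\in\cA}d_i\le\sum_{i\notin\cA}j_i\quad(|\cA|=K)
\end{align}
for all sets of users $\cA$ of the indicated sizes.
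\end{Cor}

\begin{Cor}\label{cor:equal}
Let $L\ge2$, let all $M_i=N$, and put $\Lambda=L^2-L+1$. Then
\begin{align}
d_s=\begin{cases}
N-\frac1\Lambda\,(LK-(L-1)N)^+,&K\le N,\\
N-\frac N\Lambda,&N\le K\le N+\frac N\Lambda,\\
\frac{NL(LN-K)}{L(LN-K)+K},&K\text{ balanced},\\
(LN-K)^+,&K\ge LN-\frac{LN}\Lambda .
\end{cases}
\end{align}
\end{Cor}

For $L=2$, the first, second and fourth lines cover all $K$ and give the theorem of \cite{MU}. For larger $L$, any remaining values of $K$ are covered by Theorem~\ref{theo}. The corollaries are proved in Section~\ref{sec:cor}.

We now describe how to compute $\cP$. Consider the directed graph, or quiver, with vertices $J_i,T_i,E,F$ and arrows $J_i\to T_i$, $J_i\to E$, $T_i\to F$. A \emph{representation} assigns a vector space to each vertex and linear maps $\Gam_i,\H_i,\G_i$ to the arrows. The channel is the representation $\cV$ with $\Gam_i=\mathbf I$. Its dimension vector is $\alpha=(M_1,\dots,M_L,M_1,\dots,M_L,N,K)$, and alignments are its subrepresentations. These are closed under sums and intersections, and
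\begin{align}
\dim(\cU+\cU')+\dim(\cU\cap\cU')=\dim\cU+\dim\cU'.\label{eq:modular}
\end{align}
The Euler form of two dimension vectors is
\begin{align}
\langle\beta,\beta'\rangle=\sum_v\beta_v\beta'_v-\sum_{u\to v}\beta_u\beta'_v ,
\end{align}
where the sums run over vertices and arrows. For integer vectors $0\le\beta\le\gamma$, define recursively
\begin{align}
\beta\hookrightarrow\gamma\iff\beta=\gamma,\ \text{ or }\ \langle\beta',\gamma-\beta\rangle\ge0\text{ for all }\beta'\hookrightarrow\beta .
\end{align}
Schofield \cite[Theorems 3.3 and 5.4]{Sch} proved that $\beta\hookrightarrow\gamma$ if and only if every complex representation of dimension $\gamma$ has a subrepresentation of dimension $\beta$.

Let $\kk$ be the field of rational functions of the gains, with rational coefficients. Almost all gains are algebraically independent, and then $\kk$ is a subfield of $\mathbb R$. We assume this throughout.

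\begin{Lem}\label{lem:generic}
$\cP$ is the convex hull of $\{\beta:\beta\hookrightarrow\alpha\}$. Each vertex of $\cP$ is the profile of a subrepresentation defined over $\kk$.
\end{Lem}
\begin{proof}
The complex representations with a subrepresentation of dimension $\beta$ form a Zariski closed set defined over $\mathbb Q$, since Grassmannians are projective. This set is invariant under changes of bases. A generic change of bases at the vertices $T_i$ makes all entries of $\cV$ algebraically independent. Hence $\cV$ belongs to the set only if every representation does, and the complex profiles of $\cV$ are exactly the $\beta\hookrightarrow\alpha$.

Suppose that two complex subrepresentations have the same vertex of this convex hull as their profile. By \eqref{eq:modular}, so do their sum and intersection, and hence they coincide. A unique subrepresentation is fixed by all automorphisms of $\mathbb C$ over $\kk$. It is therefore defined over $\kk$, and in particular it is real.
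\end{proof}

From now on we regard $\cV$ and its subrepresentations as objects over $\kk$.

\section{Proof of the Converse}\label{sec:converse}
Let $d$ be achievable. Choose a sequence of codes with $P\to\infty$, normalized rates tending to $d$, and both $H(W|\Y^n,\Omega)$ and $I(W;\Z^n|\Omega)$ at most $n$.

\subsection{Entropies at High Power}
Let $\A$ be a matrix with $M$ columns whose entries are integer polynomials in the gains. The \emph{observation} $[\A]$ is the sequence $\lfloor\A(s)\X(s)\rfloor$, $1\le s\le n$, rounded entrywise. An integer random variable with second moment $\sigma^2$ has entropy at most $\frac12\log(1+\sigma^2)+O(1)$. The gains are bounded, so by Jensen's inequality each row of $\A$ contributes at most $\frac n2\log P+O(n)$ to $H([\A]|\Omega)$. There are countably many observations. After passing to a subsequence, the limit
\begin{align}
\ent(\cdot)=\lim\frac{H(\cdot|\Omega)}{\frac n2\log P}
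\end{align}
therefore exists for every finite collection of observations and messages. The function $\ent$ satisfies the Shannon inequalities. Messages and observations that belong to different users are independent.

\begin{Lem}\label{lem:rank}
If adjoining the rows of $\A$ to those of $\A'$ increases the rank over $\kk$ by $r$, then $\ent([\A]\,|\,[\A'])\le r$.
\end{Lem}
\begin{proof}
Adjoining $r$ suitable rows to $\A'$ costs at most $r$, so it suffices to treat $r=0$. Then $\A=\B\A'$ with $\B$ over $\kk$. Given $\epsilon>0$, choose $\kappa$ such that $\|\B(s)\|>\kappa$ has probability at most $\epsilon$. For fixed gains this probability can be made zero. In slots with $\|\B(s)\|\le\kappa$, the vector $\lfloor\A\X\rfloor$ takes boundedly many values given $\lfloor\A'\X\rfloor$. By the second moment bound and Jensen's inequality, the other slots contribute $O(n\epsilon\log(2+P/\epsilon))$. Thus $\ent([\A]\,|\,[\A'])=O(\epsilon)$, and $\epsilon$ is arbitrary.
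\end{proof}

An observation thus matters only through the kernel of its matrix. For a subspace $J_i\subseteq\kk^{M_i}$, we write $\X_i/J_i$ for an observation of $\X_i$ with kernel $J_i$, and $\X/J$ for the collection of these over all users. We define $\X/T$, $\H\X/E$ and $\G\X/F$ in the same way. When the subspace is zero we omit it.

\subsection{The Three Constraints}
Define the entropy vector $x$ by
\begin{align}
j_i=\ent(\X_i|W_i),\quad t_i=\ent(\X_i),\quad e=\ent(\H\X|W),\quad z=\ent(\G\X).\label{eq:entvec}
\end{align}
Both $\Y-\lfloor\H\X\rfloor$ and $\Y-\H\lfloor\X\rfloor$ are bounded vectors plus the noise. Given either $[\H]$ or $[\mathbf I]$, the output $\Y^n$ therefore carries only $O(n)$ further bits about $W$. Fano's inequality and the independence of the users give
\begin{align}
d_i\le t_i-j_i,\qquad\sum_id_i\le\ent(\H\X)-e\le N-e .
\end{align}
Next, $\lfloor\G\X\rfloor-\lfloor\Z\rfloor$ has bounded second moment, so $H([\G]\,|\,\Z^n,\Omega)=O(n)$. Secrecy now implies $I(W;[\G]\,|\,\Omega)=O(n)$, and hence
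\begin{align}
z=\ent(\G\X|W)\le\ent(\X|W)=\sum_ij_i .
\end{align}
So $x$ satisfies \eqref{eq:c1}--\eqref{eq:c3}. These constraints survive a decrease of $e$ or $z$. The next lemma therefore finishes the converse.

\subsection{Comparison of Entropies with Profiles}
\begin{Lem}\label{lem:BL}
Some point of $\cP$ has the same coordinates $j_i,t_i$ as $x$, and coordinates $e,z$ no larger than those of $x$.
\end{Lem}
\begin{proof}
For subrepresentations $\cU'\subseteq\cU$, with subspaces $J_i',T_i',E',F'$ and $J_i,T_i,E,F$, define the vector $x(\cU/\cU')$ by
\begin{align}
x_{J_i}&=\ent(\X_i/J_i'\mid\X_i/J_i,W_i),& x_{T_i}&=\ent(\X_i/T_i'\mid\X_i/T_i),\nonumber\\
x_E&=\ent(\H\X/E'\mid\X/J,W),& x_F&=\ent(\G\X/F'\mid\X/T).
\end{align}
Then $x=x(\cV/0)$. We use three properties.

(a) At every vertex $v$, $0\le x_v\le\dim(\cU_v/\cU'_v)$. This follows from Lemma~\ref{lem:rank}, since $\X/J$ determines $\H\X/E$ and $\X/T$ determines $\G\X/F$.

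(b) If $\cU'\subseteq\cU''\subseteq\cU$, then
\begin{align}
x(\cU/\cU')\ge x(\cU/\cU'')+x(\cU''/\cU'),
\end{align}
with equality at the vertices $J_i$ and $T_i$. The equalities are the chain rule. At $E$, the chain rule gives
\begin{align}
x_E(\cU/\cU')=x_E(\cU/\cU'')+\ent(\H\X/E'\mid\H\X/E'',\X/J,W).
\end{align}
The last term is at least $x_E(\cU''/\cU')$, because $\X/J''$ determines both observations in the conditioning. The vertex $F$ is treated in the same way.

(c) Suppose that a path from $u$ to $v$ induces an injective map $\cU_u/\cU'_u\to\cU_v/\cU'_v$. Then $x_u\le x_v$. Indeed, let $u=J_i$. In $x_v$, condition further on $W$, on $\X_i/J_i$, and on the inputs of all other users. By injectivity, the observation at $v$ then determines $\X_i/J_i'$. By independence of the users, the resulting entropy is at least $x_{J_i}$. If $u=T_i$, use the same argument with $\X_i/T_i$ and without $W$.

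We claim that every weight vector $\phi$ with $\phi_E,\phi_F\le0$ satisfies
\begin{align}
\phi\cdot x(\cU/\cU')\le\max_{\cU'\subseteq\cU''\subseteq\cU}\phi\cdot\dim(\cU''/\cU').\label{eq:BL}
\end{align}
We use induction on the total dimension of $\cU/\cU'$. By (a), vertices of dimension zero may be dropped. The permitted weights are covered by finitely many pointed polyhedral cones, each obtained by fixing the signs of the coordinates of $\phi$ and a maximizing profile. Both sides of \eqref{eq:BL} are linear on each cone. So we may assume that $\phi$ spans an extreme ray of one of them.

Suppose that some $\cU''$ other than $\cU'$ and $\cU$ attains the maximum. Apply (b), and then the induction hypothesis to $\cU''/\cU'$ and $\cU/\cU''$. The maximum for the first is the right side of \eqref{eq:BL}, and the maximum for the second is zero. This proves \eqref{eq:BL}.

Otherwise, the only constraints of the cone that can be tight at $\phi$ are $\phi_v=0$ and $\phi\cdot\dim(\cU/\cU')=0$. Since $\phi$ is extreme, there are two cases. If $\phi$ has one nonzero coordinate, \eqref{eq:BL} follows from (a). In the other case $\phi$ has two nonzero coordinates, $\phi_u>0>\phi_v$, and the maximum is zero. Any nonzero vector in $\cU_u/\cU'_u$ generates a subrepresentation of dimension one at $u$. Its dimension at $v$ is at most one, because the quiver has at most one path from $u$ to $v$. Since the maximum is zero, the path exists, the vector has a nonzero image, and $\phi_u\le|\phi_v|$. Now (c) gives $\phi_ux_u+\phi_vx_v\le0$, which proves the claim.

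Take $\cU=\cV$ and $\cU'=0$. By the separating hyperplane theorem, $x$ lies in the sum of $\cP$ and the cone generated by the $e$ and $z$ coordinate vectors.
\end{proof}

\section{Achievable Scheme: Polynomial Precoding}\label{sec:linear}
In this section we build a linear scheme for a noiseless channel whose gains are polynomials of our choice in the slot index $\tau$. Section~\ref{sec:real} shows that the actual channel can imitate it. We write $\Pi_w$ for the space of polynomials in $\tau$ of degree less than $w$.

\subsection{An Example with Three Users}
Let $L=3$, $M_i=N=1$ and $K=2$, so that \eqref{eq:formula} gives $d_s=3/5$. Choose distinct numbers $a_1,a_2,a_3\notin\{1,\dots,5\}$. In the slots $\tau=1,\dots,5$, user $i$ sends
\begin{align}
\frac{v_i}{\tau-a_i}+u_i(\tau),
\end{align}
where $v_i$ is a message symbol and $u_i\in\Pi_2$ is jamming. Suppose that the receiver sees the sum of the inputs. It then has five equations for the three messages and the two coefficients of $u_1+u_2+u_3$, and it can solve them.

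Suppose also that the eavesdropper's channel from user $i$ is $(\tau-a_i)\mathbf g_i$, with $\mathbf g_1,\mathbf g_2,\mathbf g_3\in\mathbb R^2$ pairwise independent. Its signal lies in the six-dimensional space $\Pi_3^2$. If $\sum_i(\tau-a_i)u_i\mathbf g_i=0$, then the three polynomials $(\tau-a_i)u_i$ are nonzero multiples of one another or all zero. They have degree at most two and vanish at $a_1,a_2,a_3$, so they are zero. Hence the six jamming symbols fill the eavesdropper's space, and three messages are delivered securely in five slots.

\subsection{Choice of the Layers}
If $K\ge M$, then $z\ge\sum_it_i$ on $\cP$, and \eqref{eq:c1} and \eqref{eq:c3} force $d=0$. So assume $K<M$. Let $d$ and $x\in\cP$ satisfy \eqref{eq:c1}--\eqref{eq:c3}. Replacing $T_i$ by $J_i$ in an alignment gives another alignment, so we may assume $d_i=t_i-j_i$.

The point $\alpha/2\in\cP$ satisfies
\begin{align}
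\sum_i(t_i-j_i)+e<N,\qquad z<\sum_ij_i.\label{eq:strict}
\end{align}
Also, $\cP$ has nonempty interior, as one sees from the subrepresentations generated by a single vector at each vertex. The s.d.o.f.\ region is closed. It therefore suffices to achieve $d_i=t_i-j_i$ for an interior point $x$ of $\cP$ that satisfies \eqref{eq:strict}.

\begin{Lem}\label{lem:layers}
There are subrepresentations $0=\cU^0\subset\dots\subset\cU^m=\cV$, with layers $\cV_k=\cU^k/\cU^{k-1}$ of dimension $\gamma_k$, and numbers $1\ge\bar w_1\ge\dots\ge\bar w_m\ge0$, such that:
\begin{enumerate}
\item[(a)] $\sum_k\bar w_k\gamma_k$ equals $x$, except that its $z$ coordinate may be smaller;
\item[(b)] in each layer, $\G$ is surjective;
\item[(c)] for $k<l$, every representation with subrepresentation $\cV_l$ and quotient $\cV_k$ is their direct sum.
\end{enumerate}
Properties (b) and (c) also hold for generic representations of dimensions $\gamma_1,\dots,\gamma_m$.
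\end{Lem}
\begin{proof}
Let $h(\phi)=\max_{\beta\in\cP}\phi\cdot\beta$, and let $\mathbf 1$ be the all-ones vector. For a fixed $\phi$, put $f_\theta(\cU)=(\phi-\theta\mathbf 1)\cdot\dim\cU$. Except at the finitely many breakpoints of $\theta\mapsto h(\phi-\theta\mathbf 1)$, all maximizers of $f_\theta$ have the same total dimension. By \eqref{eq:modular}, the maximizer $\cU_\theta$ is then unique. For $\theta<\theta'$, \eqref{eq:modular} also gives
\begin{multline}
f_\theta(\cU_\theta+\cU_{\theta'})+f_{\theta'}(\cU_\theta\cap\cU_{\theta'})\\
=f_\theta(\cU_\theta)+f_{\theta'}(\cU_{\theta'})+(\theta'-\theta)\,\mathbf 1\cdot\dim\big(\cU_{\theta'}/(\cU_\theta\cap\cU_{\theta'})\big).
\end{multline}
The last term cannot be positive, so $\cU_{\theta'}\subseteq\cU_\theta$.

The convex function $\int_0^1h(\phi-\theta\mathbf 1)\,d\theta-\phi\cdot x$ has gradient $\int_0^1\dim\cU_\theta\,d\theta-x$. It tends to infinity with $\|\phi\|$, because $x$ is an interior point. Let $\phi$ minimize it over the half-space $\phi_F\le0$. At this point the gradient vanishes, except that its $z$ coordinate may be negative. Take the chain formed by $0$, $\cV$ and the $\cU_\theta$ with $0<\theta<1$. Let $\bar w_k$ be the measure of the set of $\theta\in(0,1)$ with $\cU_\theta\supseteq\cU^k$. This gives (a).

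Since $\phi_F-\theta<0$, every $\cU_\theta$ has $F=\sum_i\G_iT_i$. So does $\cV$, since $K<M$. This gives (b).

For (c), let $k<l$, and choose $\theta\ge\theta'$ with $\cU^k=\cU_\theta$ and $\cU^{l-1}=\cU_{\theta'}$. Suppose that a morphism $\cV_k\to\cV_l$ has a nonzero image $\mathcal I$. As a quotient of $\cU_\theta$, it has $f_\theta(\mathcal I)>0$. As a subrepresentation of $\cV/\cU_{\theta'}$, it has $f_{\theta'}(\mathcal I)<0$. This contradicts $f_{\theta'}\ge f_\theta$. Hence the linear map
\begin{align}
\bigoplus_v\operatorname{Hom}(\cV_{k,v},\cV_{l,v})&\to\bigoplus_{a:u\to v}\operatorname{Hom}(\cV_{k,u},\cV_{l,v}),\nonumber\\
(\psi_v)_v&\mapsto(\psi_v\cV_{k,a}-\cV_{l,a}\psi_u)_a,\label{eq:ringel}
\end{align}
is injective, where $\cV_{k,a}$ is the matrix of $\cV_k$ on the arrow $a$. In particular $\langle\gamma_k,\gamma_l\rangle\le0$.

As in Lemma~\ref{lem:generic}, every complex representation of dimension $\alpha$ has a chain with layer dimensions $\gamma_1,\dots,\gamma_m$. The variety of chains of subspaces has dimension $\sum_{k<l}\sum_v\gamma_{k,v}\gamma_{l,v}$. Preserving a given chain imposes $\sum_{k<l}\sum_{u\to v}\gamma_{k,u}\gamma_{l,v}$ independent linear conditions on a representation. The first number must be at least the second, that is, $\sum_{k<l}\langle\gamma_k,\gamma_l\rangle\ge0$. All these terms are therefore zero, and \eqref{eq:ringel} is bijective. Its surjectivity says that any off-diagonal blocks from $\cV_k$ to $\cV_l$ can be removed by a change of bases. This is (c). Finally, surjectivity of $\G$ and of \eqref{eq:ringel} are Zariski open conditions.
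\end{proof}

\subsection{A Rank Lemma}
Suppose that the coordinates of several spaces are divided into layers with integer \emph{levels} $w_1\ge\dots\ge w_m\ge0$. The \emph{signal space} of such a space consists of the vectors whose coordinates in layer $k$ lie in $\Pi_{w_k}$. A matrix over $\mathbb Q[\tau]$ is \emph{admissible} if its entries from layer $l$ to layer $k$ vanish for $k>l$ and have degree at most $w_k-w_l$ for $k\le l$. Admissible matrices map signal spaces into signal spaces.

A \emph{star system} has a common source $C$, private sources $S_i$, destinations $D_i$, and maps $\A_i:C\to D_i$ and $\B_i:S_i\to D_i$. Its transfer map is
\begin{align}
\Psi(\mathbf c,\mathbf p_1,\dots,\mathbf p_L)=(\A_i\mathbf c+\B_i\mathbf p_i)_{i=1}^L .
\end{align}
Let $c_k$, $p_{ki}$ and $q_{ki}$ be the numbers of coordinates of $C$, $S_i$ and $D_i$ in layer $k$. For a set of users $\cA$, put
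\begin{align}
r_k(\cA)=\sum_{i\in\cA}(q_{ki}-p_{ki})^+,\qquad
\delta_i=\sum_kw_k(q_{ki}-p_{ki}),\qquad c=\sum_kw_kc_k .
\end{align}
The next lemma says that counting dimensions is enough, provided that a surplus of sources never precedes a shortage.

\begin{Lem}\label{lem:star}
Suppose that there are no layers $k<l$ for which either of the following holds:
\begin{enumerate}
\item[(F1)] $p_{ki}>q_{ki}$ and $p_{li}<q_{li}$ for some user $i$;
\item[(F2)] $c_k>r_k(\cA)$ and $c_l<r_l(\cA)$ for some set $\cA$.
\end{enumerate}
Then, for generic admissible $\A_i$ and $\B_i$, the cokernel of $\Psi$ on the signal spaces has dimension at most $\Delta=(\sum_i\delta_i^+-c)^+$.
\end{Lem}
\begin{proof}
The generic rank is the largest rank, so it is enough to find one suitable choice of matrices. If $S_i$ and $D_i$ both have a coordinate in some layer, join the two by the entry $1$, and set the rest of that row and column to zero. This \emph{cancels} the two coordinates without affecting the cokernel, $\Delta$, or the hypotheses. We may thus assume $\min(p_{ki},q_{ki})=0$ for all $k$ and $i$.

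We first give an inductive step that reduces the number of private coordinates. Let $a$ be a coordinate of $S_i$, in layer $l$. If $D_i$ has no coordinates, delete $a$. Otherwise let $k$ be the last layer in which $D_i$ has a coordinate. Since (F1) is excluded, $k<l$. Consider two modified systems:
\begin{itemize}
\item in the first, $a$ is deleted;
\item in the second, $a$ is moved to layer $k$, where it can be cancelled.
\end{itemize}
The first system clearly satisfies the hypotheses. In the second, cancellation reduces $q_{ki}$ by one, and this cannot create (F1). A new instance of (F2) would involve layers $k<l'$ and a set $\cA\ni i$. But $q_{l'i}=0$, so $\cA\setminus\{i\}$ would give an instance of (F2) in the original system. The induction hypothesis therefore applies to both systems.

Take a generic transfer map $\Psi^+$ for the second system, before cancellation. Let $\Psi^-$ be its restriction with $a$ deleted, which is generic for the first system. Moving $a$ does not increase $\delta_i$, and deleting it increases $\delta_i$ by $w_l$. So
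\begin{align}
\dim\operatorname{coker}\Psi^+\le\Delta,\qquad\dim\operatorname{coker}\Psi^-\le\Delta+w_l .
\end{align}
Let $f_a\in\Pi_{w_k}$ be the input at $a$. Restrict $\Psi^+$ by requiring $f_a$ to vanish at $w_k-w_l$ distinct points, chosen one at a time. As long as the kernel has an element with $f_a\ne0$, choose a point that is not a root of this $f_a$. The domain and the kernel then both lose one dimension, and the image is unchanged. If this is possible at every step, the final cokernel is that of $\Psi^+$. If not, choose the remaining points arbitrarily. Every element of the final kernel then has $f_a=0$, so the final rank is $\operatorname{rank}\Psi^-+w_l$. In both cases the cokernel has dimension at most $\Delta$.

The restricted inputs at $a$ form the space $\pi\,\Pi_{w_l}$, where $\pi$ has degree $w_k-w_l$. Multiplying column $a$ by $\pi$ gives an admissible matrix for the original system with the same image. This completes the inductive step.

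It remains to treat systems without private coordinates. If also $C=0$, the cokernel has dimension $\sum_i\delta_i=\Delta$. Together with the inductive step, this proves the lemma whenever $C=0$. If $C\ne0$, regard the system as having a single user, with private source $C$, destination $\bigoplus_iD_i$, and no common source. For this system (F2) is impossible. Condition (F1) for it is condition (F2) for the original system with $\cA$ the set of all users. The case already proved now gives the bound $(\sum_i\delta_i-c)^+=\Delta$.
\end{proof}

\subsection{The Precoders}
Let $b$ be a large integer, and put $w_k=\lfloor b\bar w_k\rfloor$. Divide the coordinates at each vertex into layers according to $\gamma_k=(j_{ki},t_{ki},e_k,z_k)$. Let $\cJ_i,\cT_i,\cE,\cF$ be the signal spaces at the vertices. We identify a polynomial with its values at $\tau=1,\dots,b$, so polynomial matrices act slot by slot on blocks of $b$ slots. Put
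\begin{align}
n_i=\dim\cT_i-\dim\cJ_i=\sum_kw_k(t_{ki}-j_{ki}).
\end{align}
Then $n_i\ge0$, because $J_i\subseteq T_i$ in every $\cU^k$ and the levels decrease. By Lemma~\ref{lem:layers}(a) and \eqref{eq:strict}, we have $n_i/b\to t_i-j_i$, and for large $b$,
\begin{align}
\sum_in_i\le bN-\dim\cE,\qquad\dim\cF\le\sum_i\dim\cJ_i.\label{eq:count}
\end{align}

\begin{Lem}\label{lem:precoders}
There are admissible matrices $\hat\Gam_i,\hat\H_i,\hat\G_i$ over $\mathbb Z[\tau]$ with the following properties.
\begin{enumerate}
\item[(a)] At $\tau=1,\dots,b$, each $\hat\Gam_i$ is invertible, and all entries on or above the block diagonal of these matrices are nonzero.
\item[(b)] If $\mathbf x_i\in\mathbb Q^{bM_i}$ satisfy $\hat\Gam_i\mathbf x_i\in\cT_i$ for all $i$ and $\sum_i\hat\H_i\mathbf x_i\in\cE$, then $\mathbf x_i\in\cJ_i$ for all $i$.
\item[(c)] $\sum_i\hat\G_i\hat\Gam_i\cJ_i=\cF$.
\end{enumerate}
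\end{Lem}
\begin{proof}
Each property is a Zariski open condition on the coefficients, and integer points are dense. So it suffices to satisfy the three properties separately. Property (a) holds for generic constant block triangular matrices, because $\cV$ has this form in bases adapted to the chain, with invertible $\Gam_i$.

For (b) and (c) we apply Lemma~\ref{lem:star}. We first show how to exclude (F1) and (F2). Let $\mathcal S$ and $\mathcal S'$ be star systems with constant matrices and all $\B_i$ of maximal rank, representing an earlier and a later layer. Suppose that every star system with subsystem $\mathcal S'$ and quotient $\mathcal S$ is their direct sum. Then no choice of off-diagonal blocks from $\mathcal S$ to $\mathcal S'$ changes the rank of $\B_i$, or the rank of the transfer map restricted to a set of users $\cA$.

Under (F1), $\B_i$ has a kernel vector in $\mathcal S$ and is not surjective in $\mathcal S'$. Under (F2), the restricted transfer map has a kernel vector with $\mathbf c\ne0$ in $\mathcal S$ and is not surjective in $\mathcal S'$. In either case, an off-diagonal block of $\B_i$ or of the $\A_i$ can send the kernel vector outside the image in $\mathcal S'$. This increases the rank, a contradiction. We use this observation with generic layers of dimensions $\gamma_k$, which satisfy Lemma~\ref{lem:layers}(b) and (c).

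\emph{Proof of (b).} Consider the star system
\begin{align}
C=E^*,\quad S_i=T_i^*,\quad D_i=J_i^*,\quad\A_i=\hat\H_i^T,\quad\B_i=\hat\Gam_i^T,
\end{align}
with the layers in reverse order and with levels $b-w_k$. The direct sum property is the transpose of Lemma~\ref{lem:layers}(c). Since $\sum_kj_{ki}=\sum_kt_{ki}=M_i$, we have $\delta_i=n_i$ and $c=bN-\dim\cE$. By \eqref{eq:count} and Lemma~\ref{lem:star}, the transfer map is generically surjective.

Equip $\mathbb Q^b$ with the bilinear form $\sum_s\lambda_sf(s)g(s)$, where $\lambda_s=\prod_{s'\ne s}(s-s')^{-1}$. By Lagrange interpolation, $\Pi_w^\perp=\Pi_{b-w}$. Surjectivity thus means that any vectors $\mathbf y_i\in\cJ_i^\perp$ can be written as $\mathbf y_i=\hat\H_i^T\mathbf c+\hat\Gam_i^T\mathbf p_i$, with $\mathbf c\in\cE^\perp$ and $\mathbf p_i\in\cT_i^\perp$. For $\mathbf x_i$ as in (b), it follows that $\sum_i(\mathbf y_i,\mathbf x_i)=0$. Hence $\mathbf x_i\in\cJ_i$.

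\emph{Proof of (c).} In each layer, form the star system
\begin{align}
C=\ker\G\subseteq\bigoplus_iT_i,\quad S_i=J_i,\quad D_i=T_i,\quad\B_i=\Gam_i,
\end{align}
where $\A_i$ is the projection onto $T_i$. By Lemma~\ref{lem:layers}(b), $c_k=\sum_it_{ki}-z_k$. In any extension of two such systems, the map $C\to\bigoplus_iT_i$ is injective. Take its cokernel as the space at $F$, and take block diagonal maps to $E$. This gives an extension of the two layers. It splits by Lemma~\ref{lem:layers}(c), and passing to kernels splits the star system. So Lemma~\ref{lem:star} applies, with $\delta_i=n_i$ and $c=\sum_i\dim\cT_i-\dim\cF$.

By \eqref{eq:count}, $\Delta=0$. For generic admissible $\A$ (the stack of the $\A_i$) and $\hat\Gam_i$, the images of $\A$ and of the $\hat\Gam_i$ therefore span $\bigoplus_i\cT_i$. The diagonal blocks of $\A$ are constant and injective. Choose $c_k$ rows in each layer so that they form a square matrix $\A'$ with invertible diagonal blocks, and let $\A''$ consist of the remaining rows. Then $\A'^{-1}$ is admissible. So is $\hat\G=[-\A''\A'^{-1}\ \ \mathbf I]$, with columns ordered accordingly. This matrix maps $\bigoplus_i\cT_i$ onto $\cF$ and satisfies $\hat\G\A=0$, which gives (c).
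\end{proof}

\section{Achievable Schemes for Fixed and Fading Channel Gains}\label{sec:real}
Index by $\omega$ the entries on or above the block diagonal of $\hat\Gam_i,\hat\H_i,\hat\G_i$. Let $\pi_\omega(\tau)$ be the entries given by Lemma~\ref{lem:precoders}.

\subsection{Adapted Coordinates}
We use a consequence of the theorem of Kleinbock and Margulis \cite{KM}. For almost every real vector $g=(g_\omega)$, every degree bound, and every $\epsilon>0$, there is a constant $c(g)>0$ such that
\begin{align}
|f(g)|\ge c(g)\,\|f\|^{-(\mu-1+\epsilon)}\label{eq:KM}
\end{align}
for all nonzero integer polynomials $f$ within the degree bound. Here $\mu$ is the number of monomials within the bound, and $\|f\|$ is the largest absolute value of a coefficient. Call such a vector $g$ \emph{good}.

The chain in Lemma~\ref{lem:layers} is defined over $\kk$. For almost every channel, bases adapted to it give invertible real matrices $\R_i,\R_Y,\R_Z$ with
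\begin{align}
\R_Y\H_i\R_i=\H_i^g,\qquad\R_Z\G_i\R_i=\G_i^g\Gam_i^g,\label{eq:coords}
\end{align}
where $\Gam_i^g,\H_i^g,\G_i^g$ are real block triangular matrices with entries $g=(g_\omega)$.

We can moreover arrange that $g$ is good. Indeed, \eqref{eq:coords} defines a smooth map from $(\R_i,\R_Y,\R_Z,g)$ to the channel, whose image contains almost every channel. By Sard's theorem, almost every channel is the image of a regular point. The regular points are covered by countably many charts in which the map is a coordinate projection. By Fubini's theorem, each chart has a section on which $g$ is good almost everywhere. These sections give a measurable choice of \eqref{eq:coords} with good $g$, for almost every channel.

\subsection{Fixed Channel Gains}
Introduce indeterminates $\xi=(\xi_\omega)$, and replace every entry $\pi_\omega(\tau)$ by $\pi_\omega(\tau)\xi_\omega$. We keep the notation $\hat\Gam_i,\hat\H_i,\hat\G_i$, and extend the signal spaces to the field $\mathbb Q(\xi)$. The matrices still map signal spaces into signal spaces. Invertibility of $\hat\Gam_i$ and properties (b) and (c) of Lemma~\ref{lem:precoders} are maximal rank conditions that hold at $\xi=\mathbf 1$. They therefore hold over $\mathbb Q(\xi)$.

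Choose a basis $\{\mathbf a_{i\nu}\}$ of $\cJ_i$, and extend it by $n_i$ vectors $\mathbf m_{i\nu}$ to a basis of $\hat\Gam_i^{-1}\cT_i$. By property (c), each $\hat\G_i\hat\Gam_i\mathbf m_{i\nu}$ is a linear combination of the vectors $\hat\G_{i'}\hat\Gam_{i'}\mathbf a_{i'\nu'}$. After clearing denominators, all basis vectors and all coefficients of these combinations have entries in $\mathbb Z[\xi]$. Let $\kappa$ bound their degrees.

Fix a large integer $\rho$. Transmitter $i$ forms
\begin{align}
\mathbf x_i=\sum_\nu v_{i\nu}(\xi)\,\mathbf m_{i\nu}+\sum_\nu u_{i\nu}(\xi)\,\mathbf a_{i\nu}\in\mathbb Z[\xi]^{bM_i}.
\end{align}
The information polynomials $v_{i\nu}$ have degree at most $\rho$, and the jamming polynomials $u_{i\nu}$ have degree at most $\rho+\kappa$. All their coefficients are independent and uniform on $\{-Q,\dots,Q\}$. Let $\mathbf v_i$ collect the information coefficients of user $i$. Let $\mu_0$ and $\mu$ be the numbers of monomials of degree at most $\rho$ and at most $\rho+2\kappa+1$. Then $\mu_0/\mu\to1$ as $\rho\to\infty$.

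In slot $s\in\{1,\dots,b\}$, substitute
\begin{align}
\xi_\omega=g_\omega/\pi_\omega(s)\label{eq:subst}
\end{align}
in the $s$th block $\mathbf x_{i,s}$ of $\mathbf x_i$, and send $\X_i=a\R_i\mathbf x_{i,s}$. Here
\begin{align}
Q=\big\lfloor P^{\frac{1-\epsilon}{2(\mu+\epsilon)}}\big\rfloor,\qquad a=a_0\sqrt P/Q,
\end{align}
and the constant $a_0$ is small enough that $\|\X_i\|^2\le P$ always. The substitution turns each entry $\pi_\omega(s)\xi_\omega$ into the actual gain $g_\omega$. By \eqref{eq:coords}, the noiseless parts of $\R_Y\Y/a$ and $\R_Z\Z/a$ are therefore the evaluations at \eqref{eq:subst} of the $s$th blocks of
\begin{align}
\mathbf y=\sum_i\hat\H_i\mathbf x_i,\qquad\mathbf z=\sum_i\hat\G_i\hat\Gam_i\mathbf x_i .
\end{align}

\emph{Decodability.} Each entry of $\mathbf y$ is an integer polynomial of degree at most $\rho+2\kappa+1$, with coefficients of size $O(Q)$. After \eqref{eq:subst} and multiplication by a fixed integer, it is an integer polynomial in $g$ of the same kind. By \eqref{eq:KM}, distinct polynomials give received values separated by at least a constant times $aQ^{-(\mu-1+\epsilon)}$. This quantity is at least a constant times $P^{\epsilon/2}$. The receiver thus recovers $\mathbf y$ with error probability tending to zero as $P\to\infty$. If two sets of inputs give the same $\mathbf y$, their differences lie in the $\cJ_i$, by Lemma~\ref{lem:precoders}(b). So $\mathbf y$ determines all the $\mathbf v_i$. By Fano's inequality, the estimates $\hat{\mathbf v}_i$ satisfy
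\begin{align}
I(\mathbf v_i;\hat{\mathbf v}_i)\ge n_i\mu_0\log(2Q+1)-o(\log P).\label{eq:decode}
\end{align}

\emph{Secrecy.} By the choice of the $\mathbf m_{i\nu}$,
\begin{align}
\mathbf z=\sum_{i,\nu}(u_{i\nu}+\tilde v_{i\nu})\,\hat\G_i\hat\Gam_i\mathbf a_{i\nu}.
\end{align}
Each $\tilde v_{i\nu}$ is an integer polynomial determined by $\mathbf v_1,\dots,\mathbf v_L$, of degree at most $\rho+\kappa$ and with coefficients of size $O(Q)$. The eavesdropper's output is a noisy function of $\tilde{\mathbf u}=(u_{i\nu}+\tilde v_{i\nu})$. Each coefficient of $\tilde{\mathbf u}$ takes $O(Q)$ values, while the corresponding jamming coefficient has entropy $\log(2Q+1)$. Therefore
\begin{align}
I(\mathbf v_1,\dots,\mathbf v_L;\tilde{\mathbf u})=H(\tilde{\mathbf u})-H\big((u_{i\nu})\big)=O(1).\label{eq:leak}
\end{align}

\emph{Outer code.} Regard $b$ slots as one use of a memoryless channel, with fresh jamming in each use. Let $\mathbf v_{-i}$ denote the information symbols of the users other than $i$. Give each user an independent random wiretap code with total rate below $I(\mathbf v_i;\hat{\mathbf v}_i)$ and randomization rate above $I(\mathbf v_i;\tilde{\mathbf u},\mathbf v_{-i})$. The latter quantity is $O(1)$ by \eqref{eq:leak}.

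Averaged over the other codebooks, user $i$ faces a discrete memoryless wiretap channel with eavesdropper output $(\tilde{\mathbf u},\mathbf v_{-i})$. With these rates, the average error probability and the average unnormalized leakage of a random code tend to zero \cite{Hay}. Given the sequence of $\mathbf v_{-i}$, the other messages and codebooks reveal nothing further about $W_i$. By the chain rule, the leakage about $W$ is at most the sum of these $L$ leakages. Hence some choice of codebooks is reliable and strongly secure. By \eqref{eq:decode}, user $i$ achieves
\begin{align}
d_i=\frac{n_i}{b}\cdot\frac{\mu_0(1-\epsilon)}{\mu+\epsilon}.
\end{align}
Letting $\epsilon\to0$, then $\rho\to\infty$, and then $b\to\infty$ gives $t_i-j_i$. The exceptional set of channels is null, since only countably many constructions are needed.

\subsection{Fading Channel Gains}
The polynomials $\mathbf x_i$, $\mathbf y$ and $\tilde{\mathbf u}$ do not depend on the gains. The gains enter only through the coordinates \eqref{eq:coords} and the substitution \eqref{eq:subst}, and both use only the current slot. Choose a set of channel states, of probability at least $1-\epsilon$, on which $\|\R_i\|$, $\|\R_Y\|$, $\|g\|$ and $1/c(g)$ are bounded. The transmitters stay silent outside this set. They group the remaining slots into blocks of $b$ and use the scheme above. The power bound and \eqref{eq:decode} hold uniformly, and \eqref{eq:leak} is unchanged. By the law of large numbers, the rates lose only a fraction $O(\epsilon)$. This completes the proof of Theorem~\ref{theo}.

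\section{Proofs of the Corollaries}\label{sec:cor}
Write $j=\sum_ij_i$ and $t=\sum_it_i$. By Theorem~\ref{theo},
\begin{align}
d_s=\max\{\min(t-j,\,N-e):\ (j_i,t_i,e,z)\in\cP,\ z\le j\}.\label{eq:sum}
\end{align}

\subsection{Proof of Corollary~\ref{cor:balanced}}
Balance gives $e\ge Nj/M$ and $z\ge Kt/M$ on $\cP$. With $z\le j$, we get
\begin{align}
t-j\le\frac{M-K}{K}\,j\le\frac{M(M-K)}{NK}\,e .
\end{align}
Together with $d_s\le N-e$, this gives the upper bound. For equality, let $\sigma=NK/(M(M-K)+NK)$. Give weight $\sigma$ to $\cV$, and weight $\sigma(M/K-1)$ to the alignment with $J_i=0$, $E=0$ and all $T_i$ and $F$ full. Give the remaining weight to $0$; it is nonnegative because $N\le M$. The resulting point has $z=j$ and $t-j=N-e=N(1-\sigma)$.

We turn to the criteria for balance. Suppose that a generic matrix maps subspaces of dimensions $u_i$ into a subspace of dimension $e$. The dimension count used in Lemma~\ref{lem:layers} gives
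\begin{align}
\sum_iu_i(M_i-u_i)+e(r-e)\ge(r-e)\sum_iu_i .
\end{align}
Put $p=\sum_iu_i/M$, $q=e/r$ and $M_*=\max_iM_i$. By concavity, the first sum is at most $M_*Mp(1-p)$. Hence
\begin{align}
M_*Mp(1-p)+r^2q(1-q)\ge rMp(1-q).
\end{align}
If $p>q$, both $p(1-p)$ and $q(1-q)$ are smaller than $p(1-q)$, so $M_*M+r^2>rM$. This proves the first criterion. If all $M_i$ are equal and divide $r$, the matrix is injective on the inputs of any $r/M_1$ users. Averaging over these sets of users proves the second.

\subsection{Proof of Corollary~\ref{cor:simo}}
Every $r\le L$ is balanced, which gives the sum s.d.o.f. Any $N$ columns of $\H$ are independent, as are any $K$ columns of $\G$. So on $\cP$, $e$ is at least the sum of any $N$ of the $j_i$, and $z$ is at least the sum of any $K$ of the $t_i$. With $j_i+d_i\le t_i\le1$, this shows that the conditions are necessary.

Conversely, put $t_i=j_i+d_i$, and let $\theta$ be uniform on $[0,1]$. Let $J_i=\mathbb R$ when $\theta<j_i$ and $T_i=\mathbb R$ when $\theta<t_i$, let them be zero otherwise, and take $E$ and $F$ minimal. In the average profile, $e$ is the sum of the $N$ largest $j_i$, and $z$ is the sum of the $K$ largest $t_i$. The stated conditions then give \eqref{eq:c1}--\eqref{eq:c3}.

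\subsection{Proof of Corollary~\ref{cor:equal}}
The third line follows from Corollary~\ref{cor:balanced}, since $N$ is balanced. On $\cP$ we have $j_i\le e$ and $t_i\le(N-K)^++z$. If $z\le j$, then
\begin{align}
t-j\le L(N-K)^++L(L-1)e .
\end{align}
By \eqref{eq:sum}, this gives the upper bounds in the first two lines. The bound $t-j\le t-z\le(LN-K)^+$ gives the fourth.

For the first two lines, let $N-\sigma$ be the claimed value. Write symmetric points as $(j_i,t_i,e,z)$. It suffices to show that $(\sigma,(N-K)^++L\sigma,\sigma,L\sigma)\in\cP$. If $K\le N$, this point is the average of the profiles $(0,N-K,0,0)$, $(0,N,0,K)$ and $(N,N,N,K)$, with the nonnegative weights $1-L\sigma/K$, $L\sigma/K-\sigma/N$ and $\sigma/N$.

Next let $N\le K\le N+\sigma$, where $\sigma=N/\Lambda$. The space $F_0=\bigcap_i\operatorname{im}\G_i$ has dimension $z_0=N-(L-1)(K-N)\ge L\sigma$. The space $E_0=\bigcap_i\H_i\G_i^{-1}F_0$ has dimension $e_0\ge N-L(L-1)(K-N)\ge\sigma$. Take $J_i=\H_i^{-1}E_0$ and $T_i=\G_i^{-1}F$, where $F\subseteq F_0$ contains all $\G_iJ_i$ and has dimension $z_1=\min(Le_0,z_0)$. This gives the profile $(e_0,z_1,e_0,z_1)$. The required point lies in the convex hull of this profile, $(0,z_0,0,z_0)$ and $0$.

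For the fourth line, let $0<q=LN-K\le LN/\Lambda$. Choose $q$-dimensional subspaces $T_i$ containing the projections of $\ker\G$. Then $t=Lq$, and we may take $z=(L-1)q$. The kernel of $\H$ on $\bigoplus_iT_i$ contains a subspace of dimension $a=(Lq-N)^+$, and $La\le(L-1)q$. Choose $J_i\subseteq T_i$ containing its projections, with $j=(L-1)q$. Then $z=j$ and $t-j=q$, and we may take $e\le j-a\le N-q$.

\section{Conclusions}
We characterized the s.d.o.f.\ region of the MIMO multiple access wiretap channel with known gains, for every number of users and every antenna configuration. The region is the same for almost all fixed gains and for fast fading. It is described by three constraints on the average dimensions of alignments, and these dimensions follow from the antenna numbers by a finite recursion. The result concerns the high power limit and generic real gains. It does not give the region for exceptional gains, or the secrecy capacity to within a constant gap.

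\end{document}
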